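\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[The Igusa quartic and its equivariant maps]{The Igusa quartic and its equivariant maps to the Segre cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kond\=o gave a rational map of degree $16$ from the Igusa quartic to the Segre cubic which is $\frS_6$-equivariant up to an outer automorphism. We give such a map of degree $12$, defined by automorphic forms of weight $18$. These two maps and the duality map are the only equivariant maps whose fifteen coordinates vanish along Heegner divisors alone. We also determine, with finitely many exceptions, the degrees of all equivariant maps. In the outer case the degree is even and every even number $\geq 974$ occurs. In the inner case every sufficiently large integer occurs.
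\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the rational maps from the Igusa quartic $\calI\subset\bbP^5$,
\begin{equation}\label{igusa}
\sum_i x_i=\Bigl(\sum_i x_i^2\Bigr)^2-4\sum_i x_i^4=0,
\end{equation}
to its dual variety, the Segre cubic $\calS\subset\bbP^5$,
\begin{equation}\label{segre}
\sum_i \xi_i=\sum_i \xi_i^3=0 .
\end{equation}
The group $G=\frS_6$ acts on both by permuting the coordinates. We call a dominant rational map $f:\calI\da\calS$ {\it equivariant} if $f\circ g=\sigma(g)\circ f$ $(g\in G)$ for an automorphism $\sigma$ of $G$. We call $f$ {\it inner} or {\it outer} according as $\sigma$ is inner or outer. The duality map is inner of degree $1$. By contrast, a theorem of Cheltsov and Shramov \cite{CS} implies that no outer map is birational.

By Igusa \cite{I}, the quartic $\calI$ is the Satake compactification of $\frH_2/\Gamma_2(2)$, and the $x_i$ are Siegel modular forms of weight $2$ (see van der Geer \cite{vG}). Using the theory of Borcherds \cite{B}, Kond\=o \cite{K} constructed the fifteen forms
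\begin{equation}\label{joubert}
J_s(x)=(x_i-x_j)(x_k-x_l)(x_m-x_n),\qquad s=ij|kl|mn,
\end{equation}
of weight $6$. He showed, by an argument of Dolgachev, that they define an outer map $\phi_{16}$ of degree $16$. A self-map of this degree of the moduli space of curves of genus two also arises from Shioda--Inose structures (Kumar \cite{Ku}, Dolgachev \cite{D2}). Mukai's self-morphism of $\calI$ of degree $8$ \cite{M} is the quotient by a non-normal subgroup of $G$, so it is not equivariant. We know of no outer map of degree less than $16$ in the literature.

We first show that the fifteen forms
\begin{equation}\label{Psi}
\Psi_s=J_s(x)\prod (x_a+x_b+x_c)
\end{equation}
of weight $18$ span a $5$-dimensional space and define an outer map $\phi_{12}$ of degree $12$ (Theorem \ref{twelve}). The product runs over the six partitions of $\{1,\dots,6\}$ into a triple $abc$ and its complement for which $abc$ contains a pair of $s$. Like Kond\=o's forms, the $\Psi_s$ vanish only along Heegner divisors, that is, along Humbert surfaces. We prove that, up to automorphisms of $\calS$, {\it exactly three equivariant maps have fifteen coordinates with this property: the duality map, $\phi_{12}$ and $\phi_{16}$} (Theorem \ref{classification}). No bound on the weights or the discriminants is assumed. In particular, an outer map whose fifteen coordinates are Borcherds products cannot have degree less than $12$.

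Next we consider arbitrary equivariant maps, and we determine their degrees with finitely many exceptions. {\it The degree of an outer map is even and at least $4$, and every even number $d\geq 974$ is the degree of an outer map} (Theorems \ref{parity} and \ref{outer}). {\it Every sufficiently large integer is the degree of an inner map} (Theorem \ref{inner}). The same statements hold for equivariant rational self-maps of $\calI$ (Corollary \ref{selfmap}). We do not decide the finitely many remaining values; in particular, we do not know whether $12$ is the least degree among all outer maps.

The paper is organized as follows. In \S\ref{prelim} we collect facts on six points of a line. The map $\phi_{12}$ is constructed in \S\ref{forms}, and the classification is proved in \S\ref{humbert} by intersecting Humbert surfaces. Section \ref{restrictions} contains the restrictions on the degree. Outer maps of prescribed degree are constructed in \S\ref{secouter} and inner maps in \S\ref{secinner}.

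\section{Preliminaries}\label{prelim}

We work over $\bbC$. A {\it $G$-map} is a rational map commuting with $G$. A non-dominant rational map between threefolds is given degree $0$. A pair in $\{1,\dots,6\}$ is called a {\it duad}, a partition into three duads a {\it syntheme}, and a partition into two triples a {\it bisection}. There are $15$, $15$ and $10$ of these.

The following facts are classical (\cite[\S 9.4]{D1}, \cite{DO}, \cite{HMSV}). Let $P=(\bbP^1)^6/\!/\PGL_2$, and let $P^\circ\subset P$ be the locus of distinct points. We write $[y_1,\dots,y_6]\in P$ for the class of six points. The functions $J_s(y)$ span a $5$-dimensional space and give an isomorphism $P\cong\calS$. Under this isomorphism, permutation of the points and permutation of the coordinates differ by an outer automorphism of $G$.

The ten nodes of $P$ are indexed by the bisections. The cubic $\calS$ contains exactly fifteen planes
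$$B_s:\ \xi_i+\xi_j=\xi_k+\xi_l=\xi_m+\xi_n=0,\qquad s=ij|kl|mn,$$
which correspond to the fifteen components $\{y_a=y_b\}$ of $P\setminus P^\circ$. The hyperplane $\xi_i+\xi_j=0$ cuts out the three planes $B_s$ with $ij\in s$. The hyperplane $\xi_i=\xi_j$ cuts out an irreducible cubic surface $A_{ij}$. The duality is the birational $G$-map
\begin{equation}\label{dual}
\delta:\calS\da\calI,\qquad x_i=\xi_i^2-\tfrac16\sum_j\xi_j^2 .
\end{equation}
Thus, up to automorphisms of the target, outer maps are the same as dominant $G$-maps $\calS\da P$, and inner maps are the same as dominant $G$-maps $P\da P$. In these terms $\phi_{16}$ is $\xi\mapsto[\xi_1^2,\dots,\xi_6^2]$.

We identify the hyperplane $\sum y_i=0$ of $\bbP^5$ with $\bbP^4=\bbP(\bbC^6/\bbC(1,\dots,1))$. Let $p_i\in\bbP^4$ be the class of the $i$-th basis vector, and let $J:\bbP^4\da P$ be the map $y\mapsto[y_1,\dots,y_6]$. The next lemma is Dolgachev's argument from \cite[\S 8]{K}, with multiplicities taken into account.

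\subsection{Lemma}\label{degree}
{\it For an irreducible hypersurface $Z\subset\bbP^4$,
$$\deg (J|_Z)=4\deg Z-\sum_i\mult_{p_i}Z .$$
In particular this degree is even if $Z$ is $G$-invariant.}
\begin{proof}
The fibre of $J$ over $[y]\in P^\circ$ is the rational normal quartic $t\mapsto (1/(y_i-t))_i$. It passes through $p_j$ at $t=y_j$, with tangent direction $(1/(y_i-y_j))_{i\neq j}$, and this direction determines $[y]$. So on the blow-up of $\bbP^4$ at the six points these curves become the fibres of a $\bbP^1$-bundle over $P^\circ$, which is an open subset of the blow-up. Each fibre meets each exceptional divisor once, transversally. Now intersect a fibre with the proper transform of $Z$.
\end{proof}

\subsection{Degenerations of six points}\label{splits}
Let $y_1,\dots,y_6$ be distinct points of $\bbP^1$ over a field with a discrete valuation $w$ trivial on $\bbC$. Their stable reduction is a tree of lines with at most three nodes. Each node divides the six labels into two parts. We call this partition a {\it split}, and the thickness of the node its {\it length}. A split is given by a duad or by a bisection. We allow length $0$ to mean that a split is absent.

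Put $Y_{ij|kl}=(y_i-y_j)(y_k-y_l)$. Then
\begin{equation}\label{plucker}
Y_{12|34}-Y_{13|24}+Y_{14|23}=0,
\end{equation}
and the ratios of the three terms are cross-ratios. Scale the three terms so that their least valuation is $0$. Then $w(Y_{ij|kl})$ is the sum of the lengths of the splits which separate $\{i,j\}$ from $\{k,l\}$.

\subsection{Lemma}\label{five}
{\it If $[y_1,\dots,y_6]$ specializes under $w$ to a point of $P^\circ$, then either the reductions $\bar y_i$ are distinct or at least five of them coincide.}
\begin{proof}
We have $y_i=\gamma y_i'$, where $\gamma\in\PGL_2$ and the $\bar y_i'$ are distinct. Represent $\gamma$ by an integral matrix with non-zero reduction. The two cases occur according as this reduction has rank $2$ or $1$.
\end{proof}

\section{Automorphic forms of weight $18$}\label{forms}

For a bisection $\pi=abc|def$ put $\vartheta_\pi=x_a+x_b+x_c$, which is well defined up to sign. Up to constants, these are the fourth powers of the ten even theta constants. On $\calI$, the Humbert surface $H_1$ has the ten components $\vartheta_\pi=0$, and $H_4$ has the fifteen components $x_i=x_j$ (\cite{vG}).

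We say that $\pi$ is {\it transversal} to a syntheme $s$ if each duad of $s$ meets both triples of $\pi$. Four bisections are transversal to $s$, and the product in (\ref{Psi}) runs over the other six.

\subsection{Theorem}\label{twelve}
{\it The fifteen forms $\Psi_s$ have weight $18$, vanish only along $H_1\cup H_4$, and span a $5$-dimensional space. They define an outer map $\phi_{12}:\calI\da\calS$ of degree $12$.}
\begin{proof}
Put $\phi_{12}=J|_{\calS}\circ\delta^{-1}$. The point $p_6=(1:1:1:1:1:-5)$ and its permutations do not lie on $\calS$. Hence the $G$-map $J|_\calS:\calS\da P$ has degree $4\cdot3=12$ by Lemma \ref{degree}.

It remains to show that $\delta^*\Psi_s$ equals $J_s(\xi)$, up to a non-zero constant and a factor independent of $s$. The quadric
$$\delta^*\vartheta_{123|456}=\tfrac12(\xi_1^2+\xi_2^2+\xi_3^2-\xi_4^2-\xi_5^2-\xi_6^2)$$
vanishes on the six planes $B_{s'}$ with $123|456$ transversal to $s'$. By degree, their sum is its divisor on $\calS$. If $s$ and $s'$ have $3$, $1$ or $0$ duads in common, then $4$, $2$ or $1$ bisections are transversal to both. On the other hand,
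$$J_s(x)=J_s(\xi)\,\Pi_s,\qquad \Pi_s=\prod_{ij\in s}(\xi_i+\xi_j),$$
and $\Pi_s$ has order $3$, $1$ or $0$ along $B_{s'}$. So the product of the four transversal $\vartheta_\pi$, divided by $\Pi_s$, has the divisor $\sum_{s'}B_{s'}$ for every $s$. The assertion follows, since the product of all ten $\vartheta_\pi$ is also independent of $s$.
\end{proof}

\section{Humbert surfaces and maps of Heegner type}\label{humbert}

\subsection{Humbert surfaces}\label{components}
For $r=(a,b,c,d,e)\in\bbZ^5$ put $\Delta(r)=b^2-4ac-4de$. Let $\la\ ,\ \ra$ be the symmetric bilinear form with $\la r,r\ra=\Delta(r)$. A primitive vector $r$ with $\Delta(r)>0$ defines a divisor
$$r^\perp:\ a\tau_1+b\tau_2+c\tau_3+d(\tau_2^2-\tau_1\tau_3)+e=0$$
in $\frH_2$. Two such divisors meet in a curve if their vectors span a positive definite plane. The Humbert surface $H_\Delta\subset\calI$ is the closure of the image of all $r^\perp$ with $\Delta(r)=\Delta$.

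The surface $H_\Delta$ has $15$, $10$ or $6$ irreducible components according as $\Delta\equiv0\bmod 4$, $\Delta\equiv1\bmod 8$ or $\Delta\equiv5\bmod 8$, and $G$ permutes them transitively (\cite{vG}, \cite{Be}; see also \cite{Gr}). The group $\Gamma_2(2)$ acts trivially on $(\bbZ/2\bbZ)^5$. The non-zero classes of the three kinds form $G$-orbits with $15$, $10$ and $6$ elements. Hence the components of $H_\Delta$ correspond bijectively to the classes $r\bmod 2$.

Comparing with $H_4$ and $H_1$, we may therefore label the components by duads if $\Delta\equiv0\bmod4$, and by bisections if $\Delta\equiv1\bmod 8$. In the first case, $\la r,r'\ra/2$ is odd if and only if the two duads have exactly one letter in common. Indeed, each class has odd pairing with eight others, and the stabilizer of a duad has orbits of sizes $1$, $6$, $8$ on the duads.

\subsection{Definition}
A dominant map $f:\calI\da\calS\cong P$ is {\it of Heegner type} if the divisors of all the functions $f^*(J_s/J_{s'})$ are supported on Humbert surfaces. This holds whenever the fifteen coordinates $f^*J_s$ are given by Borcherds products.

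\subsection{Lemma}\label{stab}
{\it Let $X\da P$ be a dominant $G$-map from a normal $G$-variety, and let $D\subset X$ be a prime divisor with stabilizer $G_D$. Consider the splits of the six points with respect to $\ord_D$.

{\rm(i)} If $G_D$ is the stabilizer of a duad or a bisection, this is the only possible split.

{\rm(ii)} If $G_D$ is the stabilizer of a syntheme, the only possible splits are its three duads, and they have the same length.

{\rm(iii)} If $G_D$ has index $6$, there is no split.}
\begin{proof}
The group $G_D$ preserves the splits and their lengths, and there are at most three splits. The stabilizers of a duad, a bisection and a syntheme have orbits of sizes $(1,6,8)$, $(6,9)$ and $(3,12)$ on the duads. Their orbits on the bisections have sizes $(4,6)$, $(1,9)$ and $(4,6)$. A subgroup of index $6$ contains a $5$-cycle, which fixes no split.
\end{proof}

\subsection{Lemma}\label{small}
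{\it Let $f$ be an equivariant map of Heegner type. The divisors of the cross-ratios of the six points are supported on $H_1\cup H_4$ if $f$ is outer, and on $H_1$ if $f$ is inner.}
\begin{proof}
We regard $f$ as a $G$-map $\calI\da P$. If $f$ is inner, this means twisting the action on $\calI$ by an outer automorphism. The duads which label components are then replaced by synthemes, and two duads with one common letter become two synthemes with no common duad. The components with $\Delta\equiv 1\bmod 8$ are still labelled by bisections.

By Lemma \ref{stab}, the splits along a component of $H_\Delta$ are given by its label. Their length $\alpha_\Delta\geq0$ depends only on $\Delta$, and it is $0$ if $\Delta\equiv5\bmod8$. Let $\Delta$ be maximal with $\alpha_\Delta>0$, and suppose that $\Delta>1$. Put
$$
\begin{array}{llll}
r_1=(1,0,-k,0,0),& r_2=(0,0,1,1,-k),& \la r_1,r_2\ra=-2&\text{if }\Delta=4k,\\
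r_1=(1,1,-k,0,0),& r_2=(0,1,0,1,-k),& \la r_1,r_2\ra=1&\text{if }\Delta=4k+1.
\end{array}
$$
Both vectors have discriminant $\Delta$, and they span a primitive positive definite sublattice. After renumbering, their labels are
$$12,\ 13\qquad\text{or}\qquad 125|346,\ 135|246\qquad\text{or}\qquad 12|34|56,\ 23|45|61 .$$

Take a very general point $\tau\in r_1^\perp\cap r_2^\perp$. Near $\tau$, scale the three terms of (\ref{plucker}) to holomorphic functions without a common factor. Then no two of them have a common factor. By \S\ref{splits}, one of them vanishes on $r_1^\perp$ and another on $r_2^\perp$. So the third vanishes at $\tau$. As $f$ is of Heegner type, it vanishes on a third divisor $r_3^\perp$ through $\tau$, with $\Delta(r_3)\leq\Delta$. Since $\tau$ is very general, $r_3=mr_1+nr_2$ with non-zero integers $m,n$. Hence
$$\Delta\geq\Delta(r_3)\geq\Delta(m^2+n^2)-4|mn|\geq(2\Delta-4)|mn| .$$
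This forces $\Delta=4$ and $r_3=\pm(r_1+r_2)$, which proves the assertion for outer maps.

Now let $f$ be inner. Since $\la r_3,r_i\ra=\pm2$, the syntheme of $r_3$ has no duad in common with $12|34|56$ or with $23|45|61$. It pairs some odd label with an even one, so it contains $14$, $25$ or $36$. After rotating the labels by an even step, we may assume that it contains $14$. The only Humbert divisors of discriminant $\leq4$ through $\tau$ are $r_1^\perp$, $r_2^\perp$, $r_3^\perp$. The first is a zero of $Y_{12|34}$, and the other two are zeros of $Y_{14|23}$. Thus $Y_{13|24}(\tau)\neq0$, contradicting (\ref{plucker}).
\end{proof}

\subsection{Theorem}\label{classification}
{\it Up to composition with an element of $G$, the equivariant maps $\calI\da\calS$ of Heegner type are $\delta^{-1}$, $\phi_{12}$ and $\phi_{16}$.}
\begin{proof}
These three maps are of Heegner type. Conversely, let $f$ be of Heegner type, and view it as a map on $\calS$ by means of $\delta$. By the proof of Theorem \ref{twelve}, $\delta$ maps the complement of the planes into $\calI\setminus H_1$. Since $x_i-x_j=\xi_i^2-\xi_j^2$, it maps the complement of the planes and the $A_{ij}$ into $\calI\setminus(H_1\cup H_4)$.

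Suppose that $f$ is outer. By Lemma \ref{small}, splits occur only along the $A_{ij}$ and the $B_s$. Let $\alpha$ and $\beta$ be their respective lengths, as in Lemma \ref{stab}. Comparing divisors, we see that up to non-zero constants and a common factor
\begin{equation}\label{monomial}
Y_{ij|kl}=\bigl((\xi_i-\xi_j)(\xi_k-\xi_l)\bigr)^\alpha\bigl((\xi_i+\xi_j)(\xi_k+\xi_l)\bigr)^\beta .
\end{equation}
Let $Z_1,Z_2,Z_3$ be the three products $(\xi_i+\xi_j)(\xi_k+\xi_l)$ with $\{i,j,k,l\}=\{1,2,3,4\}$. They are algebraically independent on the affine cone over $\calS$. Their differences are, up to sign, the products $(\xi_i-\xi_j)(\xi_k-\xi_l)$. So (\ref{plucker}) becomes a polynomial identity
$$c_1Z_1^\beta(Z_2-Z_3)^\alpha+c_2Z_2^\beta(Z_3-Z_1)^\alpha+c_3Z_3^\beta(Z_1-Z_2)^\alpha=0,\qquad c_i\neq0 .$$
If $\beta>0$, setting $Z_3=0$ gives $\beta=\alpha$. Thus, up to constants, the three $Y$'s of $f$ are the $\alpha$-th powers of those of $f_0$, where $f_0=\phi_{12}$ if $\beta=0$ and $f_0=\phi_{16}$ otherwise.

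If $f$ is inner, regard it as a $G$-map $P\da P$. Splits occur only along the divisors $\{y_i=y_j\}$. By Lemma \ref{stab}(i), we reach the same conclusion with $f_0$ the identity.

In each case (\ref{plucker}) now reads $c_1R^\alpha+c_2(1-R)^\alpha=c_3$, with non-zero constants $c_i$ and a non-constant cross-ratio $R$ of $f_0$. Hence $\alpha\leq1$. As $f$ is dominant, we have $\alpha=1$, and then $c_1=c_2=c_3$. So $f$ and $f_0$ have the same cross-ratios, and $f=f_0$.
\end{proof}

\section{Restrictions on the degree}\label{restrictions}

Let $\widetilde P$ be the blow-up of $P$ at its ten nodes, and let
$$V=\{1,\ (12)(34),\ (34)(56),\ (12)(56)\}\subset G .$$
The following lemma is known; it is the obstruction to linearizability used by Cheltsov, Tschinkel and Zhang \cite{CTZ}. We include a short proof.

\subsection{Lemma}\label{H1}
{\it $H^1(V,\Pic\widetilde P)\neq0$.}
\begin{proof}
The stable locus in $(\bbP^1)^6$ has complement of codimension two, and it is a $\PGL_2$-torsor over the smooth locus of $P$. So the class group of $P$ is $N=\{n\in\bbZ^6:\sum n_i\text{ is even}\}$. We have an exact sequence
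$$0\longrightarrow\bbZ^{10}\longrightarrow\Pic\widetilde P\longrightarrow N\longrightarrow0,$$
where $\bbZ^{10}$ is the permutation module on the bisections.

For a subgroup $V'\subset G$, the group $H^1(V',N)$ is the cokernel of $(\bbZ^6)^{V'}\to\bbZ/2\bbZ$. It is non-zero exactly when all orbits of $V'$ on the labels have even size. Thus it is non-zero for $V$, and zero for every proper subgroup of $V$. The stabilizer $V_\pi\subset V$ of any bisection $\pi$ is a proper subgroup. By Shapiro's lemma, $H^2(V,\bbZ^{10})$ is a sum of groups $H^2(V_\pi,\bbZ)$, and each component of the connecting map factors through $H^1(V_\pi,N)=0$. So the non-zero class of $H^1(V,N)$ lifts to $H^1(V,\Pic\widetilde P)$.
\end{proof}

\subsection{Theorem}\label{parity}
{\it Every outer map has even degree. No equivariant map has degree $2$.}
\begin{proof}
Resolve an outer map of degree $d$ to a $G$-morphism $f:X\to\widetilde P$, where $X$ is a smooth projective model of $\calS$. Since $f_*f^*=d$ on $\Pic\widetilde P$, multiplication by $d$ on $H^1(V,\Pic\widetilde P)$ factors through $H^1(V,\Pic X)$. The latter group is an equivariant birational invariant (\cite{BP}).

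An outer automorphism takes $V$ to a conjugate of $\la(12)(34),(13)(24)\ra$, which fixes the label $6$. Putting $y_6=\infty$ shows that the action of this group on $P$ is birational to a linear action on $\bbP^3$. Hence $H^1(V,\Pic X)=0$. By Lemma \ref{H1}, $d$ annihilates a non-zero $2$-group, so $d$ is even.

The covering involution of an equivariant map of degree $2$ would be a birational involution of $\calS$ commuting with $G$. But the normalizer of $\mathfrak A_6$ in the group of birational automorphisms of $\calS$ is $G$ (\cite[Theorem 1.24]{CS}), and $G$ has trivial centre.
\end{proof}

\section{Outer maps}\label{secouter}

Let $e_i$ be the elementary symmetric functions of $\xi$. The ring of $G$-invariants of $\calS$ is $R=\bbC[e_2,e_4,e_5,e_6]$. Take coprime homogeneous elements $\psi_0,\psi_1\in R$ of degrees $n$ and $n-1$, with $\psi_1\neq0$. Put $\lambda=\psi_0/\psi_1$, and consider the $G$-map
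$$f_\lambda:\calS\da P,\qquad \xi\longmapsto[(\xi_1-\lambda)^2,\dots,(\xi_6-\lambda)^2].$$
Its degree is determined by $n$ and by the behaviour of $\psi_0,\psi_1$ at the four points
$$
\begin{array}{ll}
q_0=(1,1,1,-1,-1,-1),& q_1=(0,0,0,0,1,-1),\\
q_2=(1,1,1,1,-2+\sqrt{-1},-2-\sqrt{-1}),\quad& q_3=(1,1,1,-4,-4,5).
\end{array}
$$
Let $\widehat\calS\subset\bbP^5$ be the cone over $\calS\subset\bbP^4$, with coordinates $(\xi:t)$. Let $m_0$, $m_1$, $m_2^\pm$, $m_3$ be the orders of vanishing of $\psi_1t-\psi_0$ on $\widehat\calS$ at the points
\begin{equation}\label{points}
(q_0:0),\qquad (q_1:\tfrac12),\qquad \bigl(q_2:\tfrac{-1\pm\sqrt{-1}}2\bigr),\qquad (q_3:-\tfrac32).
\end{equation}
Orders are taken with respect to the maximal ideal. In particular,
$$m_0=\min(\ord_{q_0}\psi_0,\ 1+\ord_{q_0}\psi_1).$$

\subsection{Proposition}\label{formula}
{\it We have}
$$\deg f_\lambda=84n+12-80m_0-30(m_1+m_2^++m_2^-)-60m_3 .$$
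\begin{proof}
Use the coordinates $z_i=\xi_i-t$ on $\bbP^5$. Let $g:\bbP^5\da\bbP^4$ send $z$ to the class of $(z_1^2,\dots,z_6^2)$. The base scheme of $g$ consists of the $32$ reduced points $(\pm1:\dots:\pm1)$. Those on $\widehat\calS$ are the vertex, of multiplicity $3$, and the ten conjugates of $(q_0:0)$, of multiplicity $2$. Blowing them up, we obtain a morphism $\tilde g:X\to\bbP^4$ from the proper transform $X$ of $\widehat\calS$, with
$$A:=\tilde g^*\mathcal O(1)=2L-E-E'.$$
Here $L$ is the hyperplane class, $E$ is the exceptional cubic, and $E'$ is the sum of the ten exceptional quadrics. Thus $A^3L=24$, $A^3E=3$ and $A^3E'=20$.

The proper transform $T$ of the divisor $\psi_1t=\psi_0$ has class $nL-(n-1)E-m_0E'$. It is birational to $\calS$, and $J\circ\tilde g|_T=f_\lambda$. The cycle $Z=\tilde g_*T$ has degree
$$A^3T=21n+3-20m_0 .$$

Next we compute the multiplicity of $Z$ at $p_6$. The fibre of $g$ over $p_6$ consists of the sixteen lines $z_1^2=\dots=z_5^2$. They meet only at a point outside $\widehat\calS$. Up to permutations of the first five coordinates they are as follows, with parameters $a,b$:
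$$
\begin{array}{c|c|c|c}
\text{number}&\xi&t&\sum\xi_i^3\\ \hline
1&(a,a,a,a,a,-5a)&b&-120a^3\\
5&(a,a,a,a,b,-4a-b)&(a+b)/2&-12a(b^2+4ab+5a^2)\\
10&(a,a,a,b,b,-3a-2b)&(a+b)/2&-6(a+b)^2(4a+b)
\end{array}
$$
The multiple roots are base points, and their multiplicities equal those of $\widehat\calS$. So $\tilde g^{-1}(p_6)$ does not meet $E\cup E'$. It consists of the $25$ simple roots. At these points the lines meet $\widehat\calS$ transversally, so $\tilde g$ is finite and \'etale over a neighbourhood of $p_6$. The simple roots are conjugates of the points (\ref{points}), and we get
$$\mult_{p_6}Z=5(m_1+m_2^++m_2^-)+10m_3 .$$
Now apply Lemma \ref{degree}.
\end{proof}

For $\psi_0=0$ and $\psi_1=1$ we have $n=m_0=1$, and we recover Kond\=o's degree $16$. To obtain other degrees we use the invariants
$$u=3e_4-e_2^2,\qquad v=27e_6-9e_2e_4+2e_2^3,\qquad \ell=9e_6-e_2e_4=(v+2e_2u)/3 .$$
The values of $(e_2,e_4,e_5,e_6)$ at $q_0,\dots,q_3$ are
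$$(-3,3,0,-1),\quad(-1,0,0,0),\quad(-5,15,16,5),\quad(-30,165,216,80).$$
In particular, $e_2$, $u$, $e_5$ do not vanish at $q_2$ or $q_3$. The function $u/e_2^2$ takes the distinct values $4/5$ and $-9/20$ at these two points.

\subsection{Lemma}\label{orders}
{\it The orders of vanishing on $\calS$ are as follows.}
$$
\begin{array}{c|cccccc}
&e_2&u&e_5&v&e_6&\ell\\ \hline
\deg&2&4&5&6&6&6\\
\ord_{q_0}&0&2&\geq3&3&0&2\\
\ord_{q_1}&0&0&3&0&4&2
\end{array}
$$
\begin{proof}
The tangent space at $q_1$ has coordinates $\xi_1,\dots,\xi_4$ with sum zero. The leading terms of $e_4,e_5,e_6$ are, up to sign, the elementary symmetric functions of degrees $2,3,4$ in these coordinates. This gives the last row.

For the functions $x_i$ of (\ref{dual}) we have
$$\prod_i(X-x_i)=\Bigl(X^3+\frac u3X+\frac v{27}\Bigr)^2-e_5^2\Bigl(X-\frac{e_2}3\Bigr).$$
So $u$ and $v$ are non-zero multiples of $\sum x_i^2$ and $\sum x_i^3$. Write $\xi=q_0+\epsilon$ with $\epsilon_1+\epsilon_2+\epsilon_3=\epsilon_4+\epsilon_5+\epsilon_6=0$. The tangent cone is $\sum_{i\leq3}\epsilon_i^2=\sum_{i\geq4}\epsilon_i^2$. The linear term of $x_i$ is $2\epsilon_i$ for $i\leq3$ and $-2\epsilon_i$ for $i\geq4$. Hence $u$ and $v$ have orders exactly $2$ and $3$. The constant term of the identity shows that $e_5^2$ has order at least $6$.
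\end{proof}

\subsection{Lemma}\label{exist}
{\it Let $k\geq16$ be even, $2\leq\mu\leq k/2-2$ and $m\in\{0,4\}$. Let $\rho\in\bbC\setminus\bbR$ and $\eta\in\bbR\setminus\{0\}$. Then there is a homogeneous $\psi\in R$ of degree $k$, prime to $e_2ue_5$, such that
$$\ord_{q_0}\psi=\mu,\qquad\ord_{q_1}\psi=m,\qquad\psi(q_2)=\rho,\qquad\psi(q_3)=\eta .$$}
\begin{proof}
Let $\Lambda$ be the space of invariants of degree $k$ with $\ord_{q_0}\geq\mu$ and $\ord_{q_1}\geq m$. It is defined over $\bbR$. By Lemma \ref{orders}, it contains elements of the following forms, for suitable exponents.

(a) $h\,u^\alpha v^\beta e_2^\gamma$, with orders exactly $\mu$ and $m$. Here we take $h=1$ if $m=0$, $h=e_6$ if $m=4$ and $\mu\leq5$, and $h=\ell^2$ if $m=4$ and $\mu\geq6$. The factor $hu^\alpha v^\beta$ then has degree $2\mu$, $2\mu+6$ or $2\mu+4$, which is at most $k$.

(b) $\ell^2u^\alpha v^\beta$, which is prime to $e_2e_5$.

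(c) $e_5^2v^\beta e_2^\gamma$ with $\gamma\leq2$, which is prime to $u$.

(d) $e_5^2u^\alpha e_2^\gamma\cdot e_2^2$ and $e_5^2u^\alpha e_2^\gamma\cdot u$, with $\gamma\leq1$.

By (d), the evaluations at $q_2$ and $q_3$ are linearly independent real functionals on $\Lambda$. So the hyperplane $\eta\psi(q_2)=\rho\psi(q_3)$ is not defined over $\bbR$. By (a)--(d), each of the conditions
$$\ord_{q_0}\psi>\mu,\quad \ord_{q_1}\psi>m,\quad e_2\mid\psi,\quad u\mid\psi,\quad e_5\mid\psi,\quad \psi(q_3)=0$$
defines a proper subspace of $\Lambda$, defined over $\bbR$. None of these subspaces can contain the hyperplane. A general element of the hyperplane, suitably scaled, has the required properties.
\end{proof}

\subsection{Theorem}\label{outer}
{\it Every even integer $d\geq974$ is the degree of an outer map.}
\begin{proof}
Take $\psi$ as in Lemma \ref{exist}, and let $\chi=e_5^3u^\alpha e_2^\gamma$ $(\gamma\leq1)$ have degree $k-1$ or $k+1$. Then $\chi$ is prime to $\psi$, and its values at $q_2,q_3$ are real and non-zero. Moreover $\ord_{q_0}\chi\geq k/2$ and $\ord_{q_1}\chi=9$. In the first case put $\lambda=\psi/\chi$, so that $(n,m_0)=(k,\mu)$. In the second put $\lambda=\chi/\psi$, so that $(n,m_0)=(k+1,\mu+1)$. In both cases $m_1=m$.

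We can give $\lambda(q_2)$ any non-real value and $\lambda(q_3)$ any non-zero real value. Since $\psi_1$ does not vanish at these points, we can have $m_2^-=0$ and choose $m_2^+,m_3\in\{0,1\}$ freely. So $W=m_1+m_2^++2m_3$ takes every value from $0$ to $7$. By Proposition \ref{formula}, we obtain the degrees
$$d_0+84k-10(8\mu+3W),\qquad d_0\in\{12,16\}.$$
Every integer from $30$ to $4k-9$ has the form $8\mu+3W$ with $2\leq\mu\leq k/2-2$ and $0\leq W\leq7$. Hence, for every even $k\geq16$, we obtain all terms of the progression
$$I(d_0,k)=\{d_0+44k+90,\ d_0+44k+100,\ \dots,\ d_0+84k-300\}.$$

The progressions $I(12,k)$ and $I(16,k+4)$ lie in the same class modulo $10$, and there is no gap between them because $44k+282\leq84k-278$. The same holds for $I(16,k)$ and $I(12,k+6)$, because $44k+366\leq84k-274$. Finally,
$$I(12,16),\quad I(16,16),\quad I(12,18),\quad I(16,18),\quad I(12,20)$$
begin with $806$, $810$, $894$, $898$, $982$. These represent all even classes modulo $10$, so every even number greater than $972$ occurs.
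\end{proof}

\subsection{Remark}
The formula also gives smaller degrees. For example, $\lambda=c\,e_5/u$ has $n=5$ and $m_0=3$. It gives the degrees $192$, $162$ and $132$ for suitable constants $c$.

\section{Inner maps}\label{secinner}

Put $F=\bbC(P)$ and $K=F^G$. Let $\Phi:P\times\bbP^1\da P$ be a dominant $G$-map, where $G$ acts trivially on the coordinate $\lambda$ of $\bbP^1$. For $\psi\in K$, the restriction of $\Phi$ to the graph $\lambda=\psi$ is a $G$-map $\Phi_\psi:P\da P$.

By a {\it place} we mean a normalized discrete valuation $w$ of $F(\lambda)$ which is trivial on $\Phi^*F$. Its degree $\deg w$ is the degree of its residue field over $\Phi^*F$. Let $S\subset P$ be a prime divisor on which its stabilizer $H$ acts faithfully. Then $S$ has a uniformizer $\varpi\in K$, and we put
$$\iota(S)=[G:H]\sum_w w(\varpi)\deg w,$$
where $w$ runs over the places lying over $\ord_S$.

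\subsection{Lemma}\label{progression}
{\it Let $S_1,\dots,S_r$ be such divisors, and suppose that the greatest common divisor $g$ of the $\iota(S_j)$ is positive. Then every sufficiently large $d\equiv\deg\Phi_0\bmod g$ equals $\deg\Phi_\psi$ for some $\psi\in K$.}
\begin{proof}
Let $\calC$ be the regular projective curve over $k=\Phi^*K$ with function field $K(\lambda)$. By Galois theory, $F(\lambda)=K(\lambda)\otimes_k\Phi^*F$. So the numbers $\iota(S)$ and $\deg\Phi_\psi$ may be computed on $\calC$.

For a smooth projective model $B$ of $K$ there is a natural morphism $\calC\to B\times\bbP^1$. All but finitely many closed points of $\calC$ map to points of codimension one. Each closed point has residue field of transcendence degree $3$ over $\bbC$, so its valuation is trivial or divisorial on $K$. After blowing up $B$, we may therefore assume that every closed point of $\calC$ has centre of codimension $\leq1$ on $B$. We may also assume that each $S_j$ defines a prime divisor of $B$. The pull-back of this divisor to $\calC$ has degree $\iota(S_j)$. Writing $D\cdot\calC$ for the degree of a pull-back, we conclude that the group $\Pic(B)\cdot\calC$ contains $g$.

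Let $w_1,\dots,w_m$ be the closed points of $\calC$ whose centres on $B\times\bbP^1$ have codimension $\geq2$. Each $w_j$ lies over a prime divisor $D_j$ of $B$. If $T_\psi\subset B\times\bbP^1$ is the graph of $\psi$, then
\begin{equation}\label{excess}
T_\psi\cdot\calC=\deg\Phi_\psi+\sum_jw_j(T_\psi)\deg w_j .
\end{equation}
Fix an integer $N$ greater than all the $w_j(T_0)$. Let $A$ be a very ample divisor on $B$ having a non-zero section $\sigma_1$ which vanishes on $N\sum D_j$. Take a general section $\sigma_0$ of $A$, and put $\psi=\sigma_1/\sigma_0$. Then $T_\psi$ is defined by $\sigma_0\lambda=\sigma_1$. Hence it is linearly equivalent to $T_0+A$, and $w_j(T_\psi)=w_j(T_0)$ for all $j$. By (\ref{excess}),
$$\deg\Phi_\psi=\deg\Phi_0+A\cdot\calC .$$
The classes $A$ of this kind are closed under addition and generate $\Pic(B)$. So the non-negative integers $A\cdot\calC$ include all large multiples of $g$.
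\end{proof}

We will construct $\Phi$ by prescribing it near three divisors. The generic fibre of the universal line over $P^\circ$ is $\bbP^1_F$, with six tautological points and a semilinear action of $G$ which permutes them. If a coordinate on this line is invariant under a subgroup $H$, then the coordinates of the six points are elements of $F\cup\{\infty\}$ permuted by $H$.

\subsection{Lemma}\label{local}
{\it There are prime divisors $S_1,S_2,S_3\subset P$, whose stabilizers have orders $5,9,24$ and act faithfully on them, with the following property. For each $S=S_j$, with stabilizer $H$, there are an $H$-invariant coordinate on the universal line and elements $M_1,\dots,M_6\in\PGL_2(F)$ such that:

{\rm(i)} $h(M_i)=M_{h(i)}$ for $h\in H$, and $M_i(0)$ is the $i$-th tautological point.

{\rm(ii)} Suppose that a $G$-map $\Phi$ has the form $[U_1M_1(\lambda),\dots,U_6M_6(\lambda)]$, where $U_i\in\PGL_2(\mathcal O_{P,S})$ and $U_i\equiv1\bmod\varpi^2$. Then $\Phi$ is dominant and, for $j=1,2,3$ respectively,
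$$\iota(S_1)=864,\qquad \iota(S_2)\not\equiv0\bmod3,\qquad\iota(S_3)\equiv2\bmod4 .$$}
\begin{proof}
Write $y_i=U_iM_i(\lambda)$, and denote reduction by a bar. A valuation $w$ over $\ord_S$ is a place exactly when $[y]$ specializes to the generic point of $P$. In particular, the specialization cannot be defined over an algebraic extension of $\bbC(S)$. We begin with two observations.

(A) Suppose that $F=F_0(z)$, where $z$ is fixed by a subgroup $H$ and $F_0$ is a field of transcendence degree $2$ on which $H$ acts faithfully. Take a general point $p\in P$. Choose $\varphi\in F_0^H$, regular on the orbit $Gp$, such that $\varphi(p)=z(p)$ and $\varphi(gp)\neq z(gp)$ for all $g\notin H$. This is possible because $F^H=F_0^H(z)$ separates the $H$-orbits in $Gp$. The divisor $S:z=\varphi$ then passes through $p$, has stabilizer exactly $H$, and has function field $F_0$.

(B) Suppose that the coordinates $t_i$ of the tautological points are regular along $S$, with distinct reductions. Put
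\begin{equation}\label{model}
M_i(\lambda)=t_i+\frac{\varpi\lambda}{\lambda-\beta_i}.
\end{equation}
Here the $\beta_i$ are units along $S$, any two of which are equal or have distinct reductions. Assume that each block $I$ of labels with equal $\beta_i$ has at most three elements.

Let $w$ be a place over $S$. For some block $I$ we have $\bar y_i=\bar t_i$ if $i\notin I$, and $\bar y_i=\bar t_i+\bar\mu$ if $i\in I$, where $\mu=\varpi\lambda/(\lambda-\beta_i)$. No five reductions coincide, so they are distinct by Lemma \ref{five}. Hence $\bar\mu$ is transcendental over $\bbC(S)$. Thus $w$ is the Gauss valuation with respect to $\mu$, and $w(\varpi)=1$. It follows that
$$\sum_w w(\varpi)\deg w=\sum_Id_I,$$
where $d_I$ is the degree of the map $S\times\bbP^1\da P$ which translates the points in $I$. If some $d_I$ is positive, then $\Phi$ is dominant.

\smallskip
{\it The divisor $S_1$.} Let $S_1$ be the section of $P\cong\calS$ by the hyperplane $\sum_{i=1}^5\zeta^i\xi_i=0$, where $\zeta$ is a primitive fifth root of unity. It contains none of the fifteen planes, so it is a prime divisor. Its stabilizer $H$ has order $5$ and acts faithfully on it.

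The group $H$ fixes one label. So the universal line over $\mathcal O_{P,S_1}$ descends to a projective line over $\mathcal O_{P,S_1}^H$. Choose a coordinate on it for which all the $t_i$ are units, and use (\ref{model}) with $\beta_i=t_i$. The $J_s$ are linear in each point, so moving one point traces a line on $\calS$. A general such line meets $S_1$ once, at a point of $P^\circ$. Hence $d_I=1$ for all six blocks, and $\iota(S_1)=144\cdot6=864$.

\smallskip
{\it The divisor $S_2$.} Let $H=\la(123),(456)\ra$, and let $\omega$ be a primitive cube root of unity. Normalize the six points as $(a_1,a_2,a_3,1,\omega,\omega^2)$, and put $a_\pm=a_1+\omega^{\pm1}a_2+\omega^{\pm2}a_3$. The cycle $(456)$ multiplies the coordinate, and all the $a_i$, by a primitive cube root of unity. So the coordinate becomes $H$-invariant after multiplication by $a_-/a_+^2$. Let $t_i$ be the new coordinates of the points.

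Apply (A) with $F_0=\bbC(a_+,a_-)$ and $z=t_1+t_2+t_3$. Use (\ref{model}) with $\beta_1=\beta_2=\beta_3=1$ and $\beta_i=t_i$ for $i\geq4$. Translating the first three points by $\mu$ fixes $a_\pm$ and adds $3\mu$ to $z$, so $d_{\{1,2,3\}}=1$. The other three blocks are permuted by $H$. Hence $\iota(S_2)=80(1+3d_{\{4\}})$.

\smallskip
{\it The divisor $S_3$.} Let $H=\frS_4$ permute the labels $1,\dots,4$. Normalize the points by
$$t_6=\infty,\qquad\sum_{i\leq4}t_i=0,\qquad\sum_{i\leq4}t_i^3=\sum_{i\leq4}t_i^2 .$$
Apply (A) with $F_0=\bbC(t_1,\dots,t_4)$ and $z=t_5$. Then $S_3$ is birational to the plane $\Pi=\bbP(\bbC^4/\bbC(1,1,1,1))$. For $i\leq4$ put
$$t_i'=t_i^3-\tfrac14t_i\sum_{j\leq4}t_j^2 .$$
Write $t=(a+b+c,\,a-b-c,\,-a+b-c,\,-a-b+c)$. The self-map $t\mapsto t'$ of $\Pi$ is then
$$(a:b:c)\longmapsto\bigl(a(b^2+c^2):b(c^2+a^2):c(a^2+b^2)\bigr).$$
It has three reduced base points, so its degree is $6$. Each of the vectors $t$, $t'$, $2t'-t$ has four distinct entries. Otherwise, by symmetry, all its entries would be equal, and the self-map would be undefined or the identity.

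Multiply the coordinate by $\varpi$, and put
$$M_i=\lambda+\varpi\bigl((1-\lambda)t_i+\lambda t_i'\bigr)\quad(i\leq4),\qquad
M_5=\frac{2\lambda}{1+\lambda}+\varpi t_5,\qquad M_6=4-\frac4\lambda .$$
These satisfy (i). At a place $w$ over $S_3$ we have $\bar y_1=\dots=\bar y_4=\bar\lambda$. By Lemma \ref{five}, $\bar y_5$ or $\bar y_6$ also equals $\bar\lambda$. This does not happen for $\bar\lambda=\infty$. Since
$$\frac{2\lambda}{1+\lambda}-\lambda=\frac{\lambda(1-\lambda)}{1+\lambda},\qquad
4-\frac4\lambda-\lambda=-\frac{(\lambda-2)^2}{\lambda},$$
we get $\bar\lambda\in\{0,1,2\}$. In each case exactly five points collide, and $w(y_1-y_2)=w(\varpi)$. All cross-ratios are units at $w$, so all differences of the five colliding points have valuation $w(\varpi)$.

If $\bar\lambda=0$ or $1$, it follows that $\mu=(\lambda-\bar\lambda)/\varpi$ is integral. The points $(y_i-\lambda)/\varpi$ reduce respectively to
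$$(\bar t_1,\dots,\bar t_4,\ \bar t_5+\bar\mu,\ \infty)\qquad\text{or}\qquad(\bar t_1',\dots,\bar t_4',\ \bar t_5-\bar\mu/2,\ \infty).$$
As in (B), each case gives exactly one place, the Gauss valuation with respect to $\mu$. These two places have $w(\varpi)=1$ and degrees $1$ and $6$. In particular $\Phi$ is dominant.

If $\bar\lambda=2$, it follows that $2w(\lambda-2)\geq w(\varpi)$. If the inequality were strict, the points $(y_i-\lambda)/\varpi$ would reduce to
$$(2\bar t_1'-\bar t_1,\dots,2\bar t_4'-\bar t_4,\ \infty,\ 0).$$
These would be distinct by Lemma \ref{five} and defined over $\bbC(S_3)$, which is impossible. So $w(\varpi)$ is even. Altogether $\iota(S_3)=30(1+6+2n)$ for some integer $n$.
\end{proof}

\subsection{Theorem}\label{inner}
{\it Every sufficiently large integer is the degree of an inner map.}
\begin{proof}
We use two semilinear actions of $G$ on $\bbP^1_F$: the action on the universal line, and the action which fixes the coordinate. In either case let $Q$ be the quotient conic over $K$, and put $L=F^{\frS_5}$. Then $Q_L\cong\bbP^1_L$, because $Q$ has an $L$-point. An isomorphism $M:\bbP^1_L\to Q_L$ has six conjugates $M_i$ over $F$. If they are distinct, they define a $G$-map
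$$\Phi=[M_1(\lambda),\dots,M_6(\lambda)].$$
In the first case we also require that $M(0)$ be the tautological point. The possible $M$ are the $L$-points of a smooth $L$-rational variety. It is isomorphic to a Borel subgroup of $\PGL_2$ in the first case and to $\PGL_2$ in the second. So weak approximation holds for $M$.

Let $S$ be one of the divisors of Lemma \ref{local}, with stabilizer $H$. The $H$-invariant coordinate identifies the two actions of $H$. The valuations of $L$ over the restriction of $\ord_S$ to $K$ correspond to the $H$-orbits of labels. By Lemma \ref{local}(i), the six transformations given there define a point of our variety over each of the corresponding completions of $L$. The three divisors lie in different $G$-orbits, so we can approximate all these points simultaneously.

Thus, in both cases, there is a $\Phi$ to which Lemma \ref{local}(ii) applies for $S_1$, $S_2$ and $S_3$. Since $864=2^5\cdot3^3$, the greatest common divisor of the $\iota(S_j)$ divides $2$. By Lemma \ref{progression}, every large $d\equiv\deg\Phi_0\bmod2$ is the degree of a $G$-map $P\da P$.

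In the first case $\Phi_0$ is the identity, so we obtain all large odd degrees. In the second case the $M_i(0)$ are distinct elements of $F$, as one sees by reducing along $S_1$, and $G$ permutes them. So $\Phi_0$ is the composition of a $G$-map $P\da\bbP^4$ with $J$. Its degree is even by Lemma \ref{degree}, and we obtain all large even degrees.
\end{proof}

Composing with $\delta$, we obtain the corresponding statement for self-maps.

\subsection{Corollary}\label{selfmap}
{\it The Igusa quartic has outer equivariant rational self-maps of degree $12$ and of every even degree $\geq974$. It has none of odd degree or of degree $2$. It has rational self-maps commuting with $\frS_6$ of every sufficiently large degree.}

\subsection{Remark}
By Theorems \ref{twelve} and \ref{parity}, the least degree of an outer map is one of $4,6,8,10,12$. We expect it to be $12$, but we have proved this only among maps of Heegner type. Theorem \ref{outer} shows that the four smaller values cannot be excluded by a congruence condition on the degree. We have not made the bound in Theorem \ref{inner} explicit.

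\end{document}
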